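\documentclass[a4paper,10pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfAA}{\mathsf{AA}}
\newcommand{\sfAB}{\mathsf{AB}}
\newcommand{\sfBB}{\mathsf{BB}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\Surv}{\mathsf{Surv}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Proportions of contaminated cells in a two-type host-parasite model: a short proof}
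\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the host-parasite model of \textsc{Alsmeyer} and \textsc{Gr\"ottrup} \cite{AG}, dividing cells carry proliferating parasites and may mutate irreversibly from type $\sfA$ to type $\sfB$. The main theorems of that work determine the limiting proportions of contaminated cells of a given type and with a given number of parasites. We prove them by a short, self-contained argument, and obtain almost sure convergence throughout. The hardest assertion, convergence to a Yaglom distribution, is derived from one elementary bound on the expected number of parasites that share a cell with another family. The same bound shows that the Yaglom distribution exists, so that no limit theorem for branching processes in random environment is needed.
\end{abstract}

\section{Introduction}

When an infected cell divides, its parasites are passed on to the two daughter cells, usually in unequal parts. If the host can also mutate, and the mutation changes the way parasites multiply, one would like to know which kind of host carries the infection in the long run, and how heavily.

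For one type of cell, a branching model of this kind is due to \textsc{Kimmel} \cite{Kimmel}, and its discrete-time version was analyzed by \textsc{Bansaye} \cite{Bansaye}. \textsc{Alsmeyer} and \textsc{Gr\"ottrup} \cite{AG} added a second type, and later treated general Galton-Watson cell trees \cite{AG2}. The main results of \cite{AG}, Theorems 6 and 7 in the arXiv version, are the subject of this note. Their original proofs lean on the one-type theory. In particular, convergence to the Yaglom distribution is obtained by adapting two results of \cite{Bansaye}, the \emph{control of filled-in cells} and the \emph{separation of descendants of parasites}, and then the proof of Theorem 5.2 there. This route rests on the limit theory for strongly subcritical branching processes in random environment (BPRE) from \cite{AGKV,GKV}. One could also try the general strong laws for branching processes with infinitely many types due to \textsc{Moy} \cite{Moy}, \textsc{Andr\'e} and \textsc{Duchamps} \cite{AD} or \textsc{Bansaye}, \textsc{Berah} and \textsc{Cloez} \cite{BBC}, but their hypotheses on the mean semigroup would have to be verified first.

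We replace all of this by one inequality, Lemma \ref{lem:sep}. It bounds the error made when a sum over cells is evaluated separately for each family of parasites, and it does so uniformly over all test functions up to the identity. The families are iid, so a variance bound then gives the limit, and the uniformity shows that the limit is not zero. Besides textbook facts on martingales and Markov chains, we only use two properties of a Galton-Watson process with offspring mean $m$ and finite variance \cite[Chapter I]{AN}: it dies out if $m\le1$, unless it is constant, and its normalization by $m^n$ is an $L^2$-bounded martingale if $m>1$.

Several ideas are taken from earlier work. The BPRE along a cell line, the supermartingale in Proposition \ref{prop:cells} and the mechanism behind Theorem \ref{thm:A}(b) come from \cite{Bansaye,AG}. The insight that families of parasites separate is Bansaye's. Fractional moments are a familiar device for multiplicative cascades \cite{KP}. The telescoping sum in Proposition \ref{prop:one type} is in the spirit of counting with random characteristics \cite{Nerman}, and summing over immigrants is standard \cite{AH}.

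\vspace{.2cm}
We now describe the model, mostly in the notation of \cite{AG}. Cells are labeled by $\T:=\bigcup_{n\ge0}\G_n$, where $\G_n:=\{0,1\}^n$, and $|v|$ is the generation of $v$. Cell $v$ has type $T_v\in\{\sfA,\sfB\}$, contains $Z_v$ parasites and divides into $v0$ and $v1$. Independently for all cells, the pair of daughter types of an $\sfA$-cell is $\sfs\in\{\sfAA,\sfAB,\sfBB\}$ with probability $p_{\sfs}$, while that of a $\sfB$-cell is always $\sfBB$. Given all types, parasites reproduce independently. A parasite in a $\sft$-cell with daughter types $\sfs$ sends a copy of the random vector $(X^{(0)}(\sft,\sfs),X^{(1)}(\sft,\sfs))$ of children into the two daughter cells. The means $\mu_{i,\sft}(\sfs):=\E X^{(i)}(\sft,\sfs)$ are finite. For $\sft=\sfB$ we drop $\sfs$ and put $\mu_{\sfB}:=\mu_{0,\sfB}+\mu_{1,\sfB}$.

Under $\Prob_{z,\sft}$ the ancestor cell has type $\sft$ and contains $z$ parasites, and $\Prob:=\Prob_{1,\sfA}$. Let $\calF_n$ be the history of cells and parasites up to generation $n$, and define
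\[
\G_n(\sft):=\{v\in\G_n:T_v=\sft\},\qquad
\G_n^*(\sft):=\{v\in\G_n(\sft):Z_v>0\},\qquad
\calZ_n(\sft):=\sum_{v\in\G_n(\sft)}Z_v,
\]
as well as $\G_n^*:=\G_n^*(\sfA)\cup\G_n^*(\sfB)$, $\calZ_n:=\calZ_n(\sfA)+\calZ_n(\sfB)$ and
\[
\nu:=2p_{\sfAA}+p_{\sfAB},\qquad \gamma:=\E\calZ_1(\sfA),\qquad \eta:=\E\calZ_1(\sfB).
\]
Let $\Surv(\sfA)$ be the event that $\calZ_n(\sfA)>0$ for all $n$. Our standing assumptions are
\begin{gather}
p_{\sfAA}<1,\qquad \eta>0,\qquad \mu_{0,\sfB}>0,\qquad \mu_{1,\sfB}>0,\tag{SA1}\label{SA1}\\
\Prob(\Surv(\sfA))>0.\tag{SA2}\label{SA2}
\end{gather}
Those in \eqref{SA1} are among the assumptions of \cite{AG}, and \eqref{SA2} is needed to define $\Prob^*:=\Prob(\cdot|\Surv(\sfA))$. Since $\E\calZ_n(\sfA)=\gamma^n$, \eqref{SA2} implies $\gamma\ge1$. It also forces the Galton-Watson process $(\#\G_n(\sfA))_{n\ge0}$ to survive with positive probability, so that
\[
1<\nu<2\qquad\text{or}\qquad p_{\sfAB}=\nu=1.
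\]
In both cases $\nu^{-n}\#\G_n(\sfA)$ is an $L^2$-bounded martingale, and in particular
\begin{equation}\label{eq:Acells}
\#\G_n^*(\sfA)\le\#\G_n(\sfA)=O(\nu^n)\quad\text{a.s.}
\end{equation}

Two further notions will be useful. If $x$ is a parasite in a cell $u$, let $Z_v^x$ be the number of its descendants in the cell $uv$, with $Z_\varnothing^x=1$. We call $(T_{uv},Z_v^x)_{v\in\T}$ the \emph{family} of $x$. Given $\calF_{|u|}$, it has law $\Prob_{1,T_u}$. Below a $\sfB$-cell the types are not random. Hence \emph{the families of the $\sfB$-parasites of one generation are conditionally iid, whether or not these parasites share a cell}. Finally, a \emph{founder} is a $\sfB$-cell whose mother has type $\sfA$, and $\Phi$ is the set of founders. Under $\Prob$, every $\sfB$-cell lies in the subtree of exactly one founder.

\vspace{.2cm}
Section \ref{sec:basic} contains three basic facts. The theorems are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}, which is followed by a glossary.

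\section{Basic Results}\label{sec:basic}

\subsection{Random cell lines}

For $\sft\in\{\sfA,\sfB\}$ let $(\zeta_n(\sft))_{n\ge0}$ be the following BPRE. In each generation an offspring law is drawn afresh and used by all individuals. For $\sft=\sfA$ it is the law of $X^{(0)}(\sfA,\sfAA)$, $X^{(1)}(\sfA,\sfAA)$ or $X^{(0)}(\sfA,\sfAB)$, with probabilities $p_{\sfAA}/\nu$, $p_{\sfAA}/\nu$ and $p_{\sfAB}/\nu$. For $\sft=\sfB$ it is the law of $X^{(0)}(\sfB)$ or $X^{(1)}(\sfB)$, with probability $1/2$ each. We write $\Prob_z$ if there are $z$ ancestors. With $\nu_{\sfA}:=\nu$ and $\nu_{\sfB}:=2$,
\begin{equation}\label{eq:line}
\E_{z,\sft}\,\#\{v\in\G_n(\sft):Z_v=k\}=\nu_{\sft}^n\,\Prob_z(\zeta_n(\sft)=k).
\end{equation}
For $n=1$ this is the definition of the BPRE. The general case follows by induction, because under $\Prob_{z,\sft}$ all ancestors of a $\sft$-cell have type $\sft$.

Let $m_n$ be the mean of the law drawn at step $n$, and call the type $\sft$ \emph{supercritical} if $\E\log m_1>0$. For $\sft=\sfB$ this means $\mu_{0,\sfB}\mu_{1,\sfB}>1$, and for $\sft=\sfA$ it means (with $0^0:=1$)
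\begin{equation}\tag{SupC}\label{SupC}
\mu_{0,\sfA}(\sfAA)^{p_{\sfAA}}\,\mu_{1,\sfA}(\sfAA)^{p_{\sfAA}}\,\mu_{0,\sfA}(\sfAB)^{p_{\sfAB}}>1.
\end{equation}
The next lemma is classical (cf.\ \cite{SW}) and has a short proof in our setting.

\begin{Lemma}\label{lem:BPRE}
Let $\sft$ be supercritical and $\zeta_n:=\zeta_n(\sft)$.
\begin{enumerate}[(a)]
\item There is $r>1$ such that $\Prob_1(\liminf_n r^{-n}\zeta_n>0)>0$.
\item For each $k\ge1$ there is $g_k<\infty$ such that $\sum_{n\ge0}\Prob_z(\zeta_n=k)\le g_k$ for all $z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Truncating all offspring numbers at a high level decreases $\zeta_n$ and preserves $\E\log m_1>0$. So we may assume that the finitely many offspring laws have finite variance. Let $\sigma_n^2$ be the variance at step $n$, put $\Pi_n:=m_1\cdots m_n$, and take $1<r<\exp(\E\log m_1)$. By the strong law, a.s.\ $\Pi_n\ge r^n$ eventually. Given the environment, $\zeta_n/\Pi_n$ is a mean one martingale with variance $\sum_{j=1}^n\sigma_j^2/(m_j^2\Pi_{j-1})$, which is bounded in $n$. Its limit therefore has mean one and is positive with positive probability.

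(b) By (a), $\Prob_k(\zeta_n\to\infty)\ge\Prob_1(\zeta_n\to\infty)>0$, so the state $k$ is transient. Take for $g_k$ the expected number of visits to $k$ when starting from $k$.
\end{proof}

\subsection{Properties of $\#\G_n^*(\sft)$ and $\calZ_n(\sft)$}

Growth that is possible at all is certain on $\Surv(\sfA)$.

\begin{Lemma}\label{lem:01}
Let $r>0$, let $Y_n$ be $\#\G_n^*(\sft)$ or $\calZ_n(\sft)$, and put $E:=\{\liminf_n r^{-n}Y_n>0\}$. If $\Prob_{1,\sfA}(E)>0$ or $\Prob_{1,\sfB}(E)>0$, then $\Prob^*(E)=1$.
\end{Lemma}

\begin{proof}
If $E$ occurs for the family of some parasite, it occurs for the whole population. As $\eta>0$, either hypothesis thus gives $\Prob(E)>0$. For the same reason, $\Prob(E|\calF_n)\ge\Prob(E)$ on $\{\calZ_n(\sfA)>0\}$. By L\'evy's zero-one law $\Prob(E|\calF_n)\to\one_E$ a.s., so $\one_E>0$ a.s.\ on $\Surv(\sfA)$.
\end{proof}

\begin{Proposition}\label{prop:cells}
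If $\sft$ is supercritical, then $\Prob^*$-a.s.
\begin{enumerate}[(a)]
\item $L(\sft):=\liminf_n\nu_{\sft}^{-n}\#\G_n^*(\sft)>0$,
\item $\nu_{\sft}^{-n}\#\{v\in\G_n(\sft):Z_v=k\}\to0$ for every $k\ge1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Under $\Prob_{1,\sft}$, each contaminated $\sft$-cell has a contaminated mother of type $\sft$, so $\nu_{\sft}^{-n}\#\G_n^*(\sft)$ is a supermartingale. It is dominated by the $L^2$-bounded sequence $\nu_{\sft}^{-n}\#\G_n(\sft)$ and hence converges a.s.\ and in $L^1$. By \eqref{eq:line} and Lemma \ref{lem:BPRE}(a), the limit has mean $\lim_n\Prob_1(\zeta_n(\sft)>0)>0$. Now apply Lemma \ref{lem:01}.

(b) It suffices that $\Sigma:=\sum_n\nu_{\sft}^{-n}\#\{v\in\G_n(\sft):Z_v=k\}$ has finite mean. By \eqref{eq:line} and Lemma \ref{lem:BPRE}(b), $\E_{z,\sft}\Sigma\le g_k$ for all $z$, which settles $\sft=\sfA$. For $\sft=\sfB$, apply this bound to the subtree of each founder. Since no founder descends from another, we get $\E\Sigma\le g_k\,\E\sum_{u\in\Phi}2^{-|u|}\le g_k$.
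\end{proof}

\section{Relative proportions of contaminated cells}\label{sec:results}

For $k\ge1$ and $\sft\in\{\sfA,\sfB\}$ put (with $0/0:=0$)
\[
F_k(n,\sft):=\frac{\#\{v\in\G_n(\sft):Z_v=k\}}{\#\G_n^*(\sft)}.
\]
The following are Theorems 6 and 7 of \cite{AG}. There, Theorem \ref{thm:B}(a) is an almost sure statement and the other four limits are limits in $\Prob^*$-probability.

If $\sfB$ is supercritical, a positive fraction of all $2^n$ cells is contaminated. The $\sfA$-cells are too few to matter, and so are the lightly infected $\sfB$-cells.

\begin{Theorem}\label{thm:B}
If $\mu_{0,\sfB}\mu_{1,\sfB}>1$, then $\Prob^*$-a.s.
\begin{enumerate}[(a)]
\item $\#\G_n^*(\sfA)/\#\G_n^*\to0$,
\item $F_k(n,\sfB)\to0$ for every $k\ge1$.
\end{enumerate}
\end{Theorem}

If $\sfA$ is supercritical, most contaminated $\sfA$-cells are heavily infected. They give rise to $\sfB$-cells whose progeny remains fully contaminated for a long time, so type $\sfB$ again prevails. In part (c), $Z_{[n]}$ is the number of parasites in a cell picked uniformly from $\G_n$, independently of everything else.

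\begin{Theorem}\label{thm:A}
If \eqref{SupC} holds, then $\Prob^*$-a.s.
\begin{enumerate}[(a)]
\item $F_k(n,\sfA)\to0$ for every $k\ge1$,
\item $\#\G_n^*(\sfA)/\#\G_n^*\to0$.
\item Suppose also that $\E_{1,\sfB}\calZ_1^2<\infty$, $\mu_{\sfB}>\gamma$ and $\mu_{0,\sfB}\log\mu_{0,\sfB}+\mu_{1,\sfB}\log\mu_{1,\sfB}<0$. Then the limits
\[
y_k:=\lim_{n\to\infty}\Prob_{1,\sfB}(Z_{[n]}=k\,|\,Z_{[n]}>0),\qquad k\ge1,
\]
exist and sum to one, and $F_k(n,\sfB)\to y_k$ $\Prob^*$-a.s.\ for every $k\ge1$.
\end{enumerate}
Part (c) remains true without \eqref{SupC}.
\end{Theorem}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:B} and Theorem \ref{thm:A}(a)]
By Proposition \ref{prop:cells}, $F_k(n,\sft)\to0$ $\Prob^*$-a.s.\ whenever $\sft$ is supercritical. Theorem \ref{thm:B}(a) follows from $L(\sfB)>0$, \eqref{eq:Acells} and $\nu<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(b)]
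Since $\eta>0$, there are $\sfs$ and $i$ such that $p_{\sfs}>0$, $\mu_{i,\sfA}(\sfs)>0$, and daughter $i$ has type $\sfB$ under $\sfs$. Fix $q\ge1$. Call $v\in\G_n^*(\sfA)$ \emph{good} if its daughter types are $\sfs$ and all $2^q$ descendants of $vi$ in generation $n+1+q$ are contaminated. If $M_n$ is the number of good cells in generation $n$, then
\begin{equation}\label{eq:good}
\#\G_{n+1+q}^*(\sfB)\ge2^qM_n.
\end{equation}
Given $\calF_n$, the cells $v\in\G_n^*(\sfA)$ are good independently, with probabilities $\pi(Z_v)$, say. Given that the daughter types are $\sfs$, the parasites in $v$ act independently. As $\mu_{i,\sfA}(\sfs),\mu_{0,\sfB},\mu_{1,\sfB}>0$, each of them has a descendant in any prescribed one of the $2^q$ cells with probability at least some $\delta=\delta(q)>0$. Thus
\begin{equation}\label{eq:pi}
\pi(z)\ge p_{\sfs}\big(1-2^q(1-\delta)^z\big).
\end{equation}
We claim that
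\begin{equation}\label{eq:claim}
\liminf_{n\to\infty}\nu^{-n}M_n\ge p_{\sfs}L(\sfA)\quad\Prob^*\text{-a.s.}
\end{equation}

\textsc{Case 1.} $\nu>1$. Put $\overline M_n:=\sum_{v\in\G_n^*(\sfA)}\pi(Z_v)$. Then $\E(M_n-\overline M_n)^2\le\E\#\G_n(\sfA)=\nu^n$. So $\nu^{-n}(M_n-\overline M_n)$ has summable second moments and tends to $0$ a.s. By \eqref{eq:pi} and Proposition \ref{prop:cells}(b), $\liminf_n\nu^{-n}\overline M_n\ge p_{\sfs}L(\sfA)$.

\textsc{Case 2.} $p_{\sfAB}=\nu=1$. Now $p_{\sfs}=1$, there is one $\sfA$-cell in each generation, and $(\calZ_n(\sfA))_{n\ge0}$ is a copy of $(\zeta_n(\sfA))_{n\ge0}$. By Lemmas \ref{lem:BPRE}(a) and \ref{lem:01}, $\Prob^*$-a.s.\ $\calZ_n(\sfA)\ge n$ eventually. By \eqref{eq:pi}, $\Prob(M_n=0,\calZ_n(\sfA)\ge n)\le2^q(1-\delta)^n$, which is summable. Hence $\Prob^*$-a.s.\ $M_n=1=L(\sfA)$ eventually.

\vspace{.1cm}
From \eqref{eq:good} and \eqref{eq:claim} we get $\liminf_n\nu^{-n}\#\G_n^*(\sfB)\ge(2/\nu)^q\,p_{\sfs}L(\sfA)/\nu$ for every $q$. As $\nu<2$ and $L(\sfA)>0$, it follows that $\nu^{-n}\#\G_n^*(\sfB)\to\infty$ $\Prob^*$-a.s. Together with \eqref{eq:Acells}, this proves (b).
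\end{proof}

For the rest of this section we assume the three hypotheses listed in Theorem \ref{thm:A}(c), but not \eqref{SupC}. We write $\mu:=\mu_{\sfB}$, so that $\mu>\gamma\ge1$. The function $\alpha\mapsto\mu_{0,\sfB}^\alpha+\mu_{1,\sfB}^\alpha$ has a negative derivative at $1$. We can therefore fix $\alpha\in(1,2]$ with
\[
\rho:=\mu_{0,\sfB}^\alpha+\mu_{1,\sfB}^\alpha<\mu,\qquad\text{and put}\quad\theta:=\rho/\mu<1.
\]
Under $\Prob_{z,\sfB}$, $(\calZ_n)_{n\ge0}$ is a supercritical Galton-Watson process with finite variance. So $W_n:=\mu^{-n}\calZ_n$ converges a.s.\ and in $L^2$ to a limit $W$ of mean $z$. By Doob's inequality and summation over the $z$ families, there is $C<\infty$ with
\begin{equation}\label{eq:Doob}
\E_{1,\sfB}\sup_nW_n^2\le C\qquad\text{and}\qquad\E_{z,\sfB}\sup_nW_n\le Cz\quad\text{for all }z.
\end{equation}

Let $\calH$ be the set of functions $h$ on $\N_0$ with $0\le h(k)\le k$ for all $k$. For $h\in\calH$ and a $\sfB$-parasite $x$, put
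\[
S_n=S_n(h):=\sum_{v\in\G_n(\sfB)}h(Z_v)\qquad\text{and}\qquad S_n^x:=\sum_{v\in\G_n}h(Z_v^x).
\]
Let $\calP_j$ be the set of parasites in generation $j$. The key estimate says that $S_n$ is almost additive over families.

\begin{Lemma}\label{lem:sep}
For all $h\in\calH$ and $z,n\ge0$,
\[
\E_{z,\sfB}\Big|S_n-\sum_{x\in\calP_0}S_n^x\Big|\le z^\alpha\rho^n.
\]
\end{Lemma}

\begin{proof}
Fix $v=v_1\dots v_n$. The numbers $h(Z_v)$ and $\sum_xh(Z_v^x)$ both lie in $[0,Z_v]$, and they are equal unless at least two families are present in $v$. Hence
\[
\Big|h(Z_v)-\sum_{x\in\calP_0}h(Z_v^x)\Big|\le\sum_{x\in\calP_0}Z_v^x\,\one_{\{Z_v-Z_v^x>0\}}.
\]
The $Z_v^x$, $x\in\calP_0$, are independent with mean $\lambda_v:=\mu_{v_1,\sfB}\cdots\mu_{v_n,\sfB}$. By Markov's inequality, the right side has mean at most $z\lambda_v\min(1,z\lambda_v)\le(z\lambda_v)^\alpha$. Finally, $\sum_{v\in\G_n}\lambda_v^\alpha=\rho^n$.
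\end{proof}

\begin{Proposition}\label{prop:one type}
The numbers $a_n(h):=\mu^{-n}\,\E_{1,\sfB}S_n(h)$ converge to a limit $c(h)$, uniformly in $h\in\calH$. Moreover, $c(\one_{\N})>0$, where $\N=\{1,2,\dots\}$, and for all $h\in\calH$ and $z\ge0$,
\[
\mu^{-n}S_n(h)\to c(h)W\quad\Prob_{z,\sfB}\text{-a.s.}
\]
\end{Proposition}

\begin{proof}
\textsc{Step 1:} \emph{Convergence of the means.} The children of a parasite $x\in\calP_j$ form two groups, one in each daughter cell. Apply Lemma \ref{lem:sep} to each group, conditionally on its size. With $\kappa:=\E X^{(0)}(\sfB)^\alpha+\E X^{(1)}(\sfB)^\alpha<\infty$, this gives for all $q\ge0$
\begin{equation}\label{eq:step}
\E_{z,\sfB}\bigg(\Big|S_{q+1}^x-\sum_{x'\text{ child of }x}S_q^{x'}\Big|\ \bigg|\ \calF_j\bigg)\le\kappa\rho^q.
\end{equation}
The two terms in the difference have conditional means $\mu^{q+1}a_{q+1}(h)$ and $\mu^{q+1}a_q(h)$. Hence $|a_{q+1}(h)-a_q(h)|\le\kappa\theta^q$, and the convergence is uniform on $\calH$.

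\vspace{.2cm}
\textsc{Step 2:} \emph{Positivity.} Choose $n$ with $|a_n(h)-c(h)|<1/2$ for all $h\in\calH$, and let $h_K(k):=\min(k,K)$. As $K\to\infty$, $a_n(h_K)$ increases to $\E_{1,\sfB}W_n=1$. So $c(h_K)>0$ for some $K$. Since $h_K\le K\one_{\N}$, we get $c(\one_{\N})\ge c(h_K)/K>0$.

\vspace{.2cm}
\textsc{Step 3:} \emph{Almost sure convergence.} For $j\le n$ put $S_{j,n}:=\sum_{x\in\calP_j}S_{n-j}^x$. Summing \eqref{eq:step} over $x\in\calP_j$ yields $\E_{z,\sfB}|S_{j,n}-S_{j+1,n}|\le z\mu^j\kappa\rho^{n-j-1}$ for $j<n$. Lemma \ref{lem:sep} bounds $S_n-S_{0,n}$. Therefore, for $\ell\le n$,
\begin{equation}\label{eq:telescope}
\mu^{-n}\,\E_{z,\sfB}|S_n-S_{\ell,n}|\le z^\alpha\theta^n+z\kappa\sum_{j=0}^{\ell-1}\theta^{n-j-1}\le\Big(z^\alpha+\frac{z\kappa}{1-\theta}\Big)\theta^{n-\ell}.
\end{equation}
Given $\calF_\ell$, $S_{\ell,n}$ is a sum of $\calZ_\ell$ iid variables with mean $\mu^{n-\ell}a_{n-\ell}(h)$. Their second moment is at most $C\mu^{2(n-\ell)}$, by \eqref{eq:Doob} and $0\le h(k)\le k$. Hence
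\begin{equation}\label{eq:variance}
\E_{z,\sfB}\big(\mu^{-n}S_{\ell,n}-a_{n-\ell}(h)W_\ell\big)^2\le Cz\mu^{-\ell}.
\end{equation}
For $\ell=\lfloor n/2\rfloor$, the bounds \eqref{eq:telescope} and \eqref{eq:variance} are both summable in $n$. So $\mu^{-n}S_n-a_{n-\ell}(h)W_\ell\to0$ a.s., while $a_{n-\ell}(h)W_\ell\to c(h)W$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(c)]
By Proposition \ref{prop:one type},
\[
\Prob_{1,\sfB}(Z_{[n]}=k\,|\,Z_{[n]}>0)=\frac{a_n(\one_{\{k\}})}{a_n(\one_{\N})}\ \to\ \frac{c(\one_{\{k\}})}{c(\one_{\N})}=:y_k.
\]
The $y_k$ sum to one, because $a_n(\one_{(K,\infty)})\le1/K$ for all $n$ and $K\ge1$.

We now work under $\Prob$. For a founder $u$, let $S_j^{(u)}$, $W_j^{(u)}$ and $W^{(u)}$ be the above quantities for the subtree rooted at $u$. Given $\calF_{|u|}$, this subtree has law $\Prob_{Z_u,\sfB}$. For $h\in\calH$,
\begin{equation}\label{eq:founders}
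\mu^{-n}S_n(h)=\sum_{u\in\Phi,\,|u|\le n}\mu^{-n}S_{n-|u|}^{(u)}(h).
\end{equation}
The term indexed by $u$ tends a.s.\ to $c(h)\mu^{-|u|}W^{(u)}$, and it is bounded by $\mu^{-|u|}\sup_jW_j^{(u)}$. The founders of generation $j+1$ contain $\eta\gamma^j$ parasites on average. So, by \eqref{eq:Doob} and $\gamma<\mu$,
\[
\E\sum_{u\in\Phi}\mu^{-|u|}\sup_jW_j^{(u)}\le C\sum_{j\ge0}\frac{\eta\gamma^j}{\mu^{j+1}}<\infty.
\]
Dominated convergence, applied pathwise to the sum in \eqref{eq:founders}, gives
\[
\mu^{-n}S_n(h)\to c(h)W(\sfB)\quad\text{a.s.},\qquad\text{where}\quad W(\sfB):=\sum_{u\in\Phi}\mu^{-|u|}W^{(u)}<\infty.
\]
Taking for $h$ the identity, for which $c(h)=1$, we see that $W(\sfB)=\lim_n\mu^{-n}\calZ_n(\sfB)$. Since $\Prob_{1,\sfB}(W>0)>0$, Lemma \ref{lem:01} shows that $W(\sfB)>0$ $\Prob^*$-a.s. Consequently,
\[
F_k(n,\sfB)=\frac{S_n(\one_{\{k\}})}{S_n(\one_{\N})}\ \to\ \frac{c(\one_{\{k\}})\,W(\sfB)}{c(\one_{\N})\,W(\sfB)}=y_k\quad\Prob^*\text{-a.s.}\qedhere
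\]
\end{proof}

\begin{Remark}
Lemma \ref{lem:sep} and Proposition \ref{prop:one type} involve $\sfB$-cells only and use $\mu>\gamma$ only through $\mu>1$. Under $\Prob_{1,\sfB}$, the event $\{W>0\}$ is a.s.\ the event of parasite survival \cite[Chapter I]{AN}. For offspring laws with finite variance, they thus also prove the one-type result \cite[Theorem 5.2]{Bansaye}, with almost sure convergence. Whether that convergence is almost sure is asked in the introduction of \cite{Bansaye}.
\end{Remark}

\section{Glossary}

\begin{tabular}{p{0.22\textwidth}p{0.7\textwidth}}
$\G_n(\sft)$, $\G_n^*(\sft)$ & $\sft$-cells and contaminated $\sft$-cells in generation $n$\\
$\Phi$ & founders, i.e.\ $\sfB$-cells with a mother of type $\sfA$\\
$Z_v$, $Z_v^x$ & parasite counts of a cell, in total and for the family of $x$\\
$\calZ_n(\sft)$ & number of parasites in the $\sft$-cells of generation $n$\\
$\zeta_n(\sft)$ & BPRE along a line of $\sft$-cells\\
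$\nu=\nu_{\sfA}$, $\nu_{\sfB}=2$ & growth rates of the numbers of $\sfA$- and $\sfB$-cells\\
$\gamma$, $\eta$ & mean numbers of children of an $\sfA$-parasite in $\sfA$- and in $\sfB$-cells\\
$\mu=\mu_{\sfB}$ & mean number of children of a $\sfB$-parasite\\
$\rho$, $\theta$ & $\mu_{0,\sfB}^\alpha+\mu_{1,\sfB}^\alpha$ and $\rho/\mu$\\
$S_n(h)$ & sum of $h(Z_v)$ over the $\sfB$-cells of generation $n$\\
$a_n(h)$, $c(h)$ & $\mu^{-n}\E_{1,\sfB}S_n(h)$ and its limit\\
$\Prob^*$ & $\Prob=\Prob_{1,\sfA}$ conditioned on survival of the $\sfA$-parasites
\end{tabular}

\begin{thebibliography}{99}

\bibitem{AGKV} V.~I. Afanasyev, J.~Geiger, G.~Kersting and V.~A. Vatutin. Functional limit theorems for strongly subcritical branching processes in random environment. \emph{Stochastic Process. Appl.} 115 (2005), 1658--1676.

\bibitem{AG} G.~Alsmeyer and S.~Gr\"ottrup. A host-parasite model for a two-type cell population. \emph{Adv. in Appl. Probab.} 45 (2013), 719--741. arXiv:1204.0401.

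\bibitem{AG2} G.~Alsmeyer and S.~Gr\"ottrup. Branching within branching II: Limit theorems. arXiv:1505.03981 (2015).

\bibitem{AD} M.~Andr\'e and J.-J. Duchamps. Sharp $L\log L$ condition for supercritical Galton-Watson processes with countable types. arXiv:2503.05575 (2025).

\bibitem{AH} S.~Asmussen and H.~Hering. \emph{Branching Processes}. Birkh\"auser, Boston, 1983.

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, New York, 1972.

\bibitem{Bansaye} V.~Bansaye. Proliferating parasites in dividing cells: Kimmel's branching model revisited. \emph{Ann. Appl. Probab.} 18 (2008), 967--996.

\bibitem{BBC} V.~Bansaye, T.~Berah and B.~Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324 (2025).

\bibitem{GKV} J.~Geiger, G.~Kersting and V.~A. Vatutin. Limit theorems for subcritical branching processes in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 593--620.

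\bibitem{KP} J.-P. Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22 (1976), 131--145.

\bibitem{Kimmel} M.~Kimmel. Quasistationarity in a branching model of division-within-division. In \emph{Classical and Modern Branching Processes}, IMA Vol. Math. Appl. 84, Springer, New York, 1997, 157--164.

\bibitem{Moy} S.-T.~C. Moy. Extensions of a limit theorem of Everett, Ulam and Harris on multitype branching processes to a branching process with countably many types. \emph{Ann. Math. Statist.} 38 (1967), 992--999.

\bibitem{Nerman} O.~Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.

\bibitem{SW} W.~L. Smith and W.~E. Wilkinson. On branching processes in random environments. \emph{Ann. Math. Statist.} 40 (1969), 814--827.

\end{thebibliography}

\end{document}
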